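\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bth}{\bar\theta}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\ccc}{\mathbf C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

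\title{Scalar Products in the Twisted XXX Chain.\\ The Range of the Determinant Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scalar product of an eigenvector of the twisted $\mathfrak{gl}_2$-invariant transfer matrix with a dual modified Bethe vector. When the modified creation operator satisfies one quadratic constraint, we express the dual vector itself as a determinant of transfer matrices acting on the vacuum. This gives a determinant formula for the scalar product in any highest weight representation, for any eigenvector and any number of parameters. We then show that the constraint cannot be dropped. Without it, exponentially many determinants of Slavnov type are needed, and in the inhomogeneous spin-$1/2$ chain the scalar product is as hard to compute as the permanent.
\end{abstract}

\section{Introduction}

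Much of what the algebraic Bethe ansatz (ABA) says about correlation functions rests on one fact: the scalar product of a transfer matrix eigenvector with an off-shell Bethe vector is a determinant \cite{KMT,Sla}. For a diagonal twist this holds in every highest weight representation of the $RTT$ algebra.

The XXX chain with a non-diagonal twist is treated by the modified algebraic Bethe ansatz (MABA) \cite{BP,BSV}. A determinant formula for this setting was conjectured by Belliard and Pimenta~\cite{BP}. Belliard and Slavnov proved it for the spin-$1/2$ chain of length $N$, with $N$ parameters in each vector \cite[Theorems 4.1 and 4.2]{BS}, and noted that their proof depends on the dimension being finite. In \cite{BSwhy} they extended the Jacobian form of the result to arbitrary spins $s_i$, with $\sum 2s_i$ parameters in each vector. Related determinants arise in the separation of variables~\cite{KMNT}.

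The MABA results are restricted in two ways. First, they use the inhomogeneous Bethe equations, which belong to finite-dimensional representations and fix the number of parameters. Second, the modified creation operator depends on two numbers that are tied to the twist by a quadratic constraint. The same constraint is the additional condition under which the overlap of usual and modified Bethe vectors was computed in \cite{BSover}. Overlaps of eigenvectors for two different twists were obtained in \cite{BH} by solving the constraint for both twists at once. To our knowledge, it has remained open whether a determinant formula exists without it.

We remove the first restriction and prove that the second is necessary. Under the constraint, we write the dual Bethe vector as a determinant of transfer matrices (Theorem~\ref{T-main}). No Bethe equations are involved, and the Jacobian formulas of \cite{BS,BSwhy} follow by a change of columns. Without the constraint, we prove two lower bounds. The first is unconditional and applies to the homogeneous chain: exponentially many determinants are needed (Theorem~\ref{T-rank}). The second excludes every formula of polynomial size for the inhomogeneous chain, unless the permanent has one (Theorem~\ref{T-hard}).

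Several ideas come from earlier work. Acting with the transfer matrix at one parameter on the Bethe vector built from the others is the starting point of \cite{BSwhy}, where it gives a homogeneous linear system. Here it gives a recursion in the number of parameters. Covectors generated by transfer matrices at the inhomogeneities were used by Maillet and Niccoli \cite{MN}. The first lower bound is an antisymmetric version of the partial derivative method \cite{NW}. Hardness of weighted rectangular Cauchy permanents in characteristic $p>5$ is asserted in the preprint \cite{KCD}. We need such a statement over $\mathbb C$ and prove it independently.

Section~\ref{S-basic} fixes the notation, and Section~\ref{S-main} states the results. The determinant representations are proved in Section~\ref{S-det}. In Section~\ref{S-sum} we derive a sum formula that holds without the constraint and deduce the first lower bound. The second is proved in Section~\ref{S-hard}. Two lemmas on arithmetic complexity are placed in the appendices.

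\section{Basic notions}\label{S-basic}

\subsection{Monodromy matrix and notation}

Fix $c\ne0$ and put
\[
g(u,v)=\frac c{u-v},\qquad f(u,v)=1+g(u,v),\qquad h(u,v)=\frac{f(u,v)}{g(u,v)}.
\]
We follow the conventions of \cite{BS}. A bar denotes a set, $\bv_j=\bv\setminus v_j$, and $\{\bv_\so,\bv_\st\}\vdash\bv$ denotes a partition. When $g$, $f$, $\lambda_i$ or a commuting family of operators has a set as an argument, the product over this set is meant. We write $V(\bv)=\prod_{i<j}(v_j-v_i)$.

The entries of the $2\times2$ monodromy matrix $T(z)$ act on a space $\mathcal H$ and satisfy
\begin{equation}\label{RTT}
[t_{ij}(u),t_{kl}(v)]=g(u,v)\bigl(t_{kj}(v)t_{il}(u)-t_{kj}(u)t_{il}(v)\bigr).
\end{equation}
These relations are preserved when $T$ is multiplied on either side by a constant matrix. Our only standing assumption on $\mathcal H$ is that there is a covector $\langle0|$ with
\begin{equation}\label{vac}
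\langle0|t_{ii}(z)=\lambda_i(z)\langle0|,\qquad \langle0|t_{12}(z)=0.
\end{equation}
The functions $\lambda_i$ are arbitrary, and $\mathcal H$ may have infinite dimension.

For the XXX chain with spins $s_1,\dots,s_N$, the entries $t_{ij}(z)=\delta_{ij}(z/c)^N+O(z^{N-1})$ are polynomials, and we choose the inhomogeneities so that
\[
\lambda_1(z)=c^{-N}\prod_{i=1}^N(z-\theta_i+2s_ic),\qquad \lambda_2(z)=c^{-N}\prod_{i=1}^N(z-\theta_i).
\]
The chain also has a vector $|0\rangle$ with $t_{ii}|0\rangle=\lambda_i|0\rangle$, $t_{21}|0\rangle=0$ and $\langle0|0\rangle=1$.

The twisted transfer matrices
\[
\cT(z)=\tr\bigl(KT(z)\bigr),\qquad K=\begin{pmatrix}\tk&\kappa^+\\ \kappa^-&\kappa\end{pmatrix},
\]
commute with each other. We assume $\kappa^+\ne0$, except in Proposition~\ref{P-diag}. By $|\Psi\rangle$ we denote any non-zero vector with $\cT(z)|\Psi\rangle=\Lambda(z)|\Psi\rangle$ for all $z$.

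\subsection{Modified Bethe vectors}

For $b=(b_1,b_2)\in\mathbb C^2$ let
\[
\widehat T(z)=\begin{pmatrix}1&0\\b_1&1\end{pmatrix}T(z)\begin{pmatrix}1&0\\b_2&1\end{pmatrix}.
\]
Its entries are $\hat t_{11}=t_{11}+b_2t_{12}$, $\hat t_{22}=t_{22}+b_1t_{12}$, $\hat t_{12}=t_{12}$, and the modified creation operator
\[
\nu_b=\hat t_{21}=t_{21}+b_1t_{11}+b_2t_{22}+b_1b_2t_{12}.
\]
They satisfy \eqref{RTT} and \eqref{vac} with the same $\lambda_i$. For $\#\bv=m$, the dual modified Bethe vector and the normalized scalar product are
\[
\ccc_b(\bv)=\langle0|\nu_b(\bv),\qquad S_m(\bv)=\frac{\ccc_b(\bv)|\Psi\rangle}{\langle0|\Psi\rangle},
\]
the latter being defined when $\langle0|\Psi\rangle\ne0$. Put
\[
a=\tk-\kappa^+b_1,\qquad d=\kappa-\kappa^+b_2,\qquad
\chi=ad-\det K=\kappa^+\bigl(\kappa^+b_1b_2-\kappa b_1-\tk b_2+\kappa^-\bigr).
\]
Comparing coefficients gives
\begin{equation}\label{That}
\cT=a\,\hat t_{11}+d\,\hat t_{22}+\kappa^+\nu_b+\frac{\chi}{\kappa^+}\,t_{12}.
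\end{equation}
The constraint mentioned in the Introduction is $\chi=0$. It has solutions $b$ for every $K$ with $\kappa^+\neq0$.

Vectors are created from $|0\rangle$ by the transposed operator $\nu'_{b'}=t_{12}+b'_1t_{11}+b'_2t_{22}+b'_1b'_2t_{21}$. The operators of \cite{BS} are
\begin{equation}\label{MABA}
\nu_{21}=\mu\nu_b,\qquad \nu_{12}=\mu\nu'_{b'},\qquad b_i=\frac{\rho_i}{\kappa^+},\qquad b'_i=\frac{\rho_i}{\kappa^-},\qquad
\frac1\mu=1-\frac{\rho_1\rho_2}{\kappa^+\kappa^-}\ne0,
\end{equation}
where $\rho_1\rho_2-\kappa\rho_1-\tk\rho_2+\kappa^+\kappa^-=0$. This last condition is exactly $\chi=0$.

With an eigenvalue $\Lambda$ we associate the Baxter operator
\[
(\cO p)(z)=\Lambda(z)p(z)-a\lambda_1(z)p(z-c)-d\lambda_2(z)p(z+c).
\]
An on-shell vector $\nu_{12}(\bu)|0\rangle$ of the MABA has $\#\bu=\sum2s_i$, and its eigenvalue is determined by
\begin{equation}\label{TQ}
\cO Q=F,\qquad Q(z)=\prod_j(z-u_j).
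\end{equation}
Here $F(z)$ is a constant multiple of $\prod_i\prod_{k=0}^{2s_i}(z-\theta_i+kc)$, see \cite{BSV,BSwhy}.

\subsection{Size of a formula}

A non-existence statement should allow formulas that contain Bethe roots. We therefore admit implicit functions.

\begin{Definition}\label{D-size}
A holomorphic function $S(x)$ of several variables has a \emph{formula of size $s$} if $S(x)=\Phi(x,z(x))$ on some non-empty open subset of its domain, where
\begin{itemize}\itemsep0pt
\item $z(x)$ is a holomorphic solution of a square system $G(x,z)=0$ with $\det\partial G/\partial z\ne0$;
\item $\Phi$ and $G$ are computed from $x$, $z$ and complex constants by a sequence of arithmetic operations, with no division by zero;
\item the total number of variables and operations is at most $s$.
\end{itemize}
\end{Definition}

Intermediate results may be reused. Thus a sum of polynomially many determinants of polynomial order, with explicit entries depending on a simple solution of Bethe equations, has polynomial size. A formula with no auxiliary variables $z$ and no divisions is called a \emph{circuit}. Valiant's conjecture $\VP\ne\VNP$ over $\mathbb C$ is equivalent to the statement that the permanent has no circuits of polynomial size \cite{Val}.

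\section{Main results}\label{S-main}

\subsection{Determinant representations}

\begin{Theorem}\label{T-main}
Let $\chi=0$. In any representation satisfying \eqref{vac}, for any $m$ and any pairwise distinct $v_1,\dots,v_m$,
\begin{equation}\label{opdet}
\ccc_b(\bv)=\frac{\langle0|\det_m\Bigl(v_j^{k-1}\cT(v_j)-a\lambda_1(v_j)(v_j-c)^{k-1}-d\lambda_2(v_j)(v_j+c)^{k-1}\Bigr)}{(\kappa^+)^m\,V(\bv)}.
\end{equation}
Consequently, for every eigenvector,
\begin{equation}\label{evdet}
\ccc_b(\bv)|\Psi\rangle=\frac{\langle0|\Psi\rangle}{(\kappa^+)^m}\,D_m(\bv),\qquad
D_m(\bv)=\frac{\det_m\bigl((\cO z^{k-1})(v_j)\bigr)}{V(\bv)}.
\end{equation}
\end{Theorem}

The entries in \eqref{opdet} commute, so the determinant is well defined. The twist need not be invertible or diagonalizable. Since \eqref{opdet} is an identity of covectors, it can also be applied to generalized eigenvectors, such as those studied in \cite{NG}.

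The spin-$1/2$ chain with $\theta_i-\theta_j\ne\pm c$ is an irreducible representation \cite[Section 3.3]{Mol}. The dual Bethe vectors of $\widehat T$ then span $\mathcal H^*$, and \eqref{evdet} shows that $\langle0|\Psi\rangle\ne0$. Thus $S_m$ is defined for every eigenvector of such a chain, including the homogeneous one.

\begin{Corollary}\label{C-jac}
Let $\chi=0$. Suppose that \eqref{TQ} holds for some function $F$ and $m$ pairwise distinct numbers $u_j$. Regard it, with $F$ fixed, as the definition of a function $\Lambda(z|\bu)$. Then
\begin{equation}\label{jac}
D_m(\bv)=\det_m\Bigl(\frac{\partial\Lambda(v_j|\bu)}{\partial u_k}\Bigr)\Big/\det_m\Bigl(\frac1{v_j-u_k}\Bigr).
\end{equation}
\end{Corollary}

For $|\Psi\rangle=\nu_{12}(\bu)|0\rangle$ the factor $\langle0|\Psi\rangle$ is given by \eqref{vaccomp} below. Together with \eqref{jac}, this is Theorem~4.1 of \cite{BS} and its higher spin version \cite{BSwhy}.

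The second representation of \cite{BS} is symmetric in $\bu\cup\bv$. It also extends to all spins and all $m$, in a form familiar from the separation of variables \cite{KMNT}. For $0\le k\le 2s_i$ put
\[
x_{ik}=\theta_i-kc,\qquad \gamma_{ik}=\prod_{l=1}^{k}\frac{a\lambda_1(x_{i,l-1})}{d\lambda_2(x_{il})},\qquad
Z(\bar y)=\det_{1\le i,j\le N}\Biggl(\sum_{k=0}^{2s_i}\frac{\gamma_{ik}\,x_{ik}^{j-1}}{g(\bar y,x_{ik})}\Biggr).
\]

\begin{Proposition}\label{P-ize}
Consider a chain with arbitrary spins. Let $\chi=0$, let the denominators of the $\gamma_{ik}$ be non-zero, and let \eqref{TQ} hold with $F(x_{ik})=0$ for all $i,k$. Then, for every $m$,
\[
Z(\bu)\;\ccc_b(\bv)|\Psi\rangle=(b_1+b_2)^m\,\langle0|\Psi\rangle\,Z(\{\bu,\bv\}).
\]
\end{Proposition}

For spin $1/2$, expanding the rows gives $Z(\bar y)=(-a/d)^NV(\bth)\lambda_2(\bar y)K^{(d/a)}_{\#\bar y,N}(\bar y|\bth)$, where $K^{(z)}_{n,N}$ is the modified Izergin determinant of \cite{BS}.

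\subsection{Necessity of the constraint}

In \eqref{evdet} each row depends on a single parameter $v_j$. The next theorem counts how many determinants of this type are needed when $\chi\ne0$.

\begin{Theorem}\label{T-rank}
Let $\chi\ne0$, $\langle0|\Psi\rangle\ne0$ and $m=2n$. Assume that
\begin{equation}\label{syz}
p_0\Lambda+p_1\lambda_1+p_2\lambda_2=0\quad\text{has no non-zero polynomial solution with }\deg p_i<2n.
\end{equation}
If, for some functions $F^{(i)}_k$ of one variable,
\begin{equation}\label{slater}
V(\bv)S_m(\bv)=\sum_{i=1}^R\det_m\bigl(F^{(i)}_k(v_j)\bigr),
\end{equation}
then $R\ge(3/2)^n$. For a spin chain with $b_1+b_2\ne0$, the same bound holds for all $m\ge2n$.
\end{Theorem}

Condition \eqref{syz} is easy to check. In a spin chain, conjugate twists give similar transfer matrices, so one can use the ordinary Bethe form
\begin{equation}\label{Lam}
\Lambda(z)=k_1\lambda_1(z)f(\bw,z)+k_2\lambda_2(z)f(z,\bw),
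\end{equation}
where $k_1\ne0$ and $k_2$ are the eigenvalues of $K$.

\begin{Lemma}\label{L-syz}
Consider a chain in which $\lambda_1$ and $\lambda_2$ have no common zero. Let $\Lambda$ have the form \eqref{Lam} with $\#\bw=M$ and $w_i-w_j\ne c$. Then \eqref{syz} holds for $2n\le\min(M,N-M)$.
\end{Lemma}

For example, take the homogeneous spin-$1/2$ chain, such an eigenvalue with $M=N/2$, and $m=N$ as in \cite{BS}. If $\chi\ne0$ and $b_1+b_2\ne0$, then at least $(3/2)^{\lfloor N/4\rfloor}$ determinants are needed.

We now pass to formulas of arbitrary shape. Fix $K$ and $b$, and consider spin-$1/2$ chains with $\theta_i-\theta_j\ne\pm c$. A \emph{branch} of $S_m$ is the function of $(\bth,\bv)$ on an open set that is obtained from an eigenvalue depending holomorphically on $\bth$. A formula for a branch may use the coefficients of $\Lambda(z)$ as additional inputs.

\begin{Theorem}\label{T-hard}
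Let $\chi\ne0$, and let $K$ not be nilpotent. Suppose that, for even $N$, all branches of $S_{N/2}$ have formulas of size bounded by a polynomial in $N$. Then $\VP=\VNP$. If $b_1+b_2\ne0$, the same is true of $S_N$.
\end{Theorem}

Theorems~\ref{T-main} and~\ref{T-hard} give a dichotomy for every non-nilpotent twist with $\kappa^+\ne0$: \emph{unless $\VP=\VNP$, the scalar product has formulas of polynomial size if and only if $\chi=0$.} It also follows that the on-shell hypothesis in \cite{BS} is needed for every twist considered there.

\begin{Corollary}\label{C-off}
Fix the parameters in \eqref{MABA}. If $\langle0|\nu_{21}(\bv)\nu_{12}(\bu)|0\rangle$ with $\#\bu=\#\bv=N/2$ has formulas of polynomial size as a function of $\bth,\bu,\bv$, then $\VP=\VNP$. For $\rho_1+\rho_2\ne0$ the same holds with $\#\bu=\#\bv=N$.
\end{Corollary}

Finally, let $K=\diag(k_1,k_2)$ with $k_1k_2\ne0$. In \cite{BSover} the overlap of a usual on-shell vector with a modified one is written as a determinant under a condition which, after transposition, reads $k_1b_2+k_2b_1=0$. This condition is necessary in the same sense.

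\begin{Proposition}\label{P-diag}
Let $k_1b_2+k_2b_1\ne0$. Suppose that all branches of $\ccc_b(\bv)t_{12}(\bw)|0\rangle$, where $\#\bv\le N$ and $\bw$ is a simple solution of the Bethe equations for $\diag(k_1,k_2)$, have formulas of size bounded by a polynomial in $N$. Then $\VP=\VNP$.
\end{Proposition}

\section{Proof of the determinant representations}\label{S-det}

\begin{proof}[Proof of Theorem~\ref{T-main}]
The covectors $\ccc_b$ are ordinary dual Bethe vectors for $\widehat T$. The usual action formulas of the ABA \cite{KBI} therefore hold for every $b$:
\begin{equation}\label{act}
\begin{aligned}
\ccc_b(\bv_l)\,\hat t_{11}(v_l)&=\sum_{j=1}^m\lambda_1(v_j)\frac{f(\bv_j,v_j)}{h(v_l,v_j)}\,\ccc_b(\bv_j),\\
\ccc_b(\bv_l)\,\hat t_{22}(v_l)&=\sum_{j=1}^m\lambda_2(v_j)\frac{f(v_j,\bv_j)}{h(v_j,v_l)}\,\ccc_b(\bv_j).
\end{aligned}
\end{equation}
Let $p_l(z)=\prod_{i\ne l}(z-v_i)$. Then
\[
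\frac{p_l(v_j)}{p_j(v_j)}=\delta_{jl},\qquad
\frac{p_l(v_j-c)}{p_j(v_j)}=\frac{f(\bv_j,v_j)}{h(v_l,v_j)},\qquad
\frac{p_l(v_j+c)}{p_j(v_j)}=\frac{f(v_j,\bv_j)}{h(v_j,v_l)}.
\]
Since $\chi=0$, the last term of \eqref{That} is absent. Hence \eqref{act} gives, for $p=p_l$,
\begin{equation}\label{rec}
\sum_{j=1}^m\frac{\ccc_b(\bv_j)}{p_j(v_j)}\Bigl(p(v_j)\cT(v_j)-a\lambda_1(v_j)p(v_j-c)-d\lambda_2(v_j)p(v_j+c)\Bigr)=\kappa^+\ccc_b(\bv).
\end{equation}
The $p_l$ are monic and form a basis of the polynomials of degree less than $m$. So $z^{m-1}$ is a linear combination of them whose coefficients add up to $1$, and \eqref{rec} holds for $p=z^{m-1}$.

We now use induction on $m$, the case $m=0$ being trivial. Substitute \eqref{opdet} for each $\ccc_b(\bv_j)$ in \eqref{rec}, and use $V(\bv)=(-1)^{m-j}V(\bv_j)p_j(v_j)$. The left-hand side becomes the expansion of the determinant in \eqref{opdet} along its last column, divided by $(\kappa^+)^{m-1}V(\bv)$. This proves \eqref{opdet}. Applying it to $|\Psi\rangle$ gives \eqref{evdet}.
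\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-jac}]
The polynomials $q_k=Q/(z-u_k)$ form a basis of the polynomials of degree less than $m$. Therefore $D_m=\det\bigl((\cO q_k)(v_j)\bigr)/\det\bigl(q_k(v_j)\bigr)$. Differentiating \eqref{TQ} in $u_k$ gives $\cO q_k=Q\,\partial\Lambda/\partial u_k$. The factors $Q(v_j)$ cancel in the ratio.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-ize}]
The bilinear form $\sum_k\gamma_{ik}\,q(x_{ik})(\cO p)(x_{ik})$ is symmetric in $p$ and $q$. Indeed, $\gamma_{i,k-1}a\lambda_1(x_{i,k-1})=\gamma_{ik}d\lambda_2(x_{ik})$, and the boundary terms vanish because $\lambda_2(x_{i0})=\lambda_1(x_{i,2s_i})=0$. Since $1/g(\bu,z)$ is a multiple of $Q(z)$ and $F(x_{ik})=0$, the functionals
\[
L_i(p)=\sum_{k=0}^{2s_i}\frac{\gamma_{ik}\,p(x_{ik})}{g(\bu,x_{ik})}
\]
vanish on the image of $\cO$.

Consider the $N+m$ functionals consisting of $L_1,\dots,L_N$ and the evaluations at $v_1,\dots,v_m$. Let $\Xi$ be their determinant on $1,z,\dots,z^{N+m-1}$. We evaluate them on two other families:
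\[
\bigl(1,\dots,z^{N-1},\ \cO1,\dots,\cO z^{m-1}\bigr),\qquad
\Bigl(\frac1{g(\bv,z)},\dots,\frac{z^{N-1}}{g(\bv,z)},\ 1,\dots,z^{m-1}\Bigr).
\]
In both cases the resulting matrix is block triangular. We have $\cO z^k=\rho c^{-N}z^{N+k}+\cdots$ with $\rho=\kappa^+(b_1+b_2)$, and $1/g(\bv,z)=(-z/c)^m+\cdots$. Hence
\[
\rho^mc^{-Nm}\,\Xi=Z(\bu)V(\bv)D_m(\bv),\qquad c^{-Nm}\,\Xi=Z(\{\bu,\bv\})V(\bv).
\]
It remains to eliminate $\Xi$ and use \eqref{evdet}.
\end{proof}

\section{Scalar product without the constraint}\label{S-sum}

\subsection{A sum formula}

The following expansion is known in equivalent forms \cite{BP,BSV}. We include a short proof.

\begin{Lemma}\label{L-shift}
For all $b,\delta\in\mathbb C^2$,
\[
\ccc_{b+\delta}(\bv)=\sum_{\{\bv_\so,\bv_\st,\bv_\sth\}\vdash\bv}\delta_1^{\#\bv_\st}\delta_2^{\#\bv_\sth}\lambda_1(\bv_\st)\lambda_2(\bv_\sth)
f(\bv_\so,\bv_\st)f(\bv_\sth,\bv_\so)f(\bv_\sth,\bv_\st)\,\ccc_b(\bv_\so).
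\]
\end{Lemma}

\begin{proof}
We have $\partial\nu_b/\partial b_1=\hat t_{11}$. Differentiate $\ccc_b(\bv)=\ccc_b(\bv_m)\nu_b(v_m)$ and use \eqref{act} together with $1+g=f$. Induction on $m$ gives
\[
\partial_{b_1}\ccc_b(\bv)=\sum_j\lambda_1(v_j)f(\bv_j,v_j)\,\ccc_b(\bv_j).
\]
The residue of $f(z,\bar x)$ at infinity shows that $\sum_jf(x_j,\bar x_j)=\#\bar x$. Using this identity at each step, we get
\[
\frac1{k!}\,\partial^k_{b_1}\ccc_b(\bv)=\sum_{\#\bv_\st=k}\lambda_1(\bv_\st)f(\bv_\so,\bv_\st)\,\ccc_b(\bv_\so).
\]
For $b_2$ the same holds with $\lambda_2$ in place of $\lambda_1$ and the arguments of $f$ exchanged. Taylor's formula completes the proof.
\end{proof}

The transposed expansion around $b=0$ gives
\begin{equation}\label{vaccomp}
\begin{aligned}
\langle0|\nu'_{b'}(\bu)|0\rangle&=\sum_{\{\bu_\so,\bu_\st\}\vdash\bu}(b_1')^{\#\bu_\so}(b_2')^{\#\bu_\st}\lambda_1(\bu_\so)\lambda_2(\bu_\st)f(\bu_\st,\bu_\so)\\
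&=\frac{\det\bigl(b_1'\lambda_1(u_j)(u_j-c)^{k-1}+b_2'\lambda_2(u_j)u_j^{k-1}\bigr)}{V(\bu)}.
\end{aligned}
\end{equation}

Now let $b$ be arbitrary. Fix $a_0,d_0$ with $a_0d_0=\det K$, and introduce five weights
\[
(\omega_1,\dots,\omega_5)=\bigl(-a_0\lambda_1,\ \Lambda,\ -d_0\lambda_2,\ (a_0-a)\lambda_1,\ (d_0-d)\lambda_2\bigr).
\]
Let $J$ be the antisymmetric $5\times5$ matrix with $J_{\sigma\sigma'}=\sigma-\sigma'$ and $J_{\sigma4}=J_{5\sigma}=J_{54}=1$ for $\sigma,\sigma'\le3$. Put $\ell=\Lambda-a\lambda_1-d\lambda_2$, and write $X\wedge Y=X(v)Y(v')-Y(v)X(v')$.

\begin{Proposition}\label{P-sum}
For every $b$ and every eigenvector, $(\kappa^+)^m\,\ccc_b(\bv)|\Psi\rangle=\langle0|\Psi\rangle\,U_m$, where
\begin{equation}\label{U}
U_m=\sum_{\sigma_1,\dots,\sigma_m=1}^5\ \prod_{j}\omega_{\sigma_j}(v_j)\prod_{i<j}\bigl(1+J_{\sigma_i\sigma_j}\,g(v_i,v_j)\bigr).
\end{equation}
The weights satisfy
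\begin{equation}\label{pair}
\sum_\sigma\omega_\sigma=\ell,\qquad
\sum_{\sigma,\sigma'}J_{\sigma\sigma'}\,\omega_\sigma(v)\omega_{\sigma'}(v')=\ell\wedge(d\lambda_2-a\lambda_1)+\chi\,\lambda_1\wedge\lambda_2.
\end{equation}
\end{Proposition}

\begin{proof}
Let $b^0$ be the point at which $(a,d)$ equals $(a_0,d_0)$. It satisfies the constraint, and $\kappa^+(b-b^0)=(a_0-a,d_0-d)$. Expand $\ccc_b$ around $b^0$ by Lemma~\ref{L-shift}. The subsets $\bv_\st$ and $\bv_\sth$ correspond to $\sigma=4$ and $\sigma=5$. Apply \eqref{evdet} to $\ccc_{b^0}(\bv_\so)$ and split each row into its three terms. Each of the resulting determinants is a Vandermonde determinant in the points $v_j+(\sigma_j-2)c$, multiplied by the weights. This gives \eqref{U}.

The first identity in \eqref{pair} is immediate. Collecting terms in the second sum gives
\[
\Lambda\wedge(d\lambda_2-a\lambda_1)-(ad+a_0d_0)\,\lambda_1\wedge\lambda_2.
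\]
The substitution $\Lambda=\ell+a\lambda_1+d\lambda_2$ adds $2ad\,\lambda_1\wedge\lambda_2$, and $ad-a_0d_0=\chi$.
\end{proof}

From now on we also regard \eqref{U} as a function of $m$ independent points of $\mathbb C^4$. The coordinates of the $j$th point are $v_j$ and the values of $\ell,\lambda_1,\lambda_2$ at $v_j$. As such, $U_m$ is linear in each triple of values and depends on $\bv$ only through differences.

\subsection{Number of determinants}

\begin{proof}[Proof of Theorem~\ref{T-rank}]
Let $m=2n$, and let $\mathcal W$ be the space of functions $p_0\ell+p_1\lambda_1+p_2\lambda_2$ with $\deg p_i<m$. By \eqref{U}, the function $VU_m$ belongs to $\mathcal W^{\otimes m}$. By \eqref{syz}, an element of $\mathcal W$ determines its polynomials $p_i$. Hence each point $(v,x_0,x_1,x_2)\in\mathbb C^4$ defines a linear functional $\sum x_ip_i(v)$ on $\mathcal W$. Extend these functionals to the span of $\mathcal W$ and the $F^{(i)}_k$, and apply them to the $m$ variables in \eqref{slater}. We conclude that $VU_m$, as a function of $m$ independent points of $\mathbb C^4$, is also a sum of $R$ determinants with one point in each row.

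For two points, \eqref{pair} gives
\[
VU_2=\ell\wedge(v\ell+ca\lambda_1-cd\lambda_2)-c\chi\,\lambda_1\wedge\lambda_2.
\]
The four functions here are linearly independent on $\mathbb C^4$, and $\chi\ne0$. So we can choose four points with distinct $v$ on which $VU_2$ is a non-degenerate skew form $\varphi\in\bigwedge^2\mathbb C^4$.

Take $n$ copies of this quadruple, and shift the coordinate $v$ in the $i$th copy by $i/\tau$. The restriction of $VU_m$ to these $4n$ points is an element $\Phi_\tau\in\bigwedge^{2n}\mathbb C^{4n}$, and it is a sum of $R$ decomposable elements. Consider a component with $m_i$ points in the $i$th copy. As $\tau\to0$, the factor $U_m$ tends to $\prod_iU_{m_i}$, while $V$ grows as $\tau^{-\sum_{i<j}m_im_j}$. The growth is fastest exactly when all $m_i=2$. Therefore
\[
\tau^{2n(n-1)}\Phi_\tau\longrightarrow\prod_{i<j}(j-i)^4\cdot\varphi_1\wedge\dots\wedge\varphi_n,
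\]
where $\varphi_i$ is the copy of $\varphi$ on the $i$th quadruple.

For an element $\Phi$ of an exterior algebra, let $\rk\Phi$ be the rank of the map sending an element of the dual exterior algebra to its contraction with $\Phi$. This rank is subadditive and lower semicontinuous. It is multiplicative for wedge products of forms on complementary subspaces. A decomposable element of degree $2n$ has rank at most $4^n$, whereas $\rk\varphi=1+4+1=6$. For small $\tau$ we obtain $4^nR\ge\rk\Phi_\tau\ge6^n$.

In a spin chain, the coefficient of $v_m^{N+m-1}$ in $V(\bv)S_m(\bv)$ is $(b_1+b_2)c^{-N}V(\bv_m)S_{m-1}(\bv_m)$. Taking this coefficient is a contraction with a linear functional, and such a contraction preserves decomposability. So for $b_1+b_2\ne0$ the least possible $R$ does not decrease as $m$ grows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-syz}]
Let $W(z)=\prod_j(z-w_j)$ and $q=\bigl(W(z),-k_1W(z-c),-k_2W(z+c)\bigr)$. Let $p=(p_0,p_1,p_2)$ solve the equation in \eqref{syz}. Both $p$ and $q$ are orthogonal to $(\Lambda,\lambda_1,\lambda_2)$, so $p\times q$ is a rational multiple of this vector. The multiplier is a polynomial because $\lambda_1$ and $\lambda_2$ are coprime. It vanishes because $\deg(p\times q)\le2n-1+M<N$. Thus $p$ is a multiple of $q$. This multiplier is a polynomial too, since $W(z)$ and $W(z-c)$ are coprime. It vanishes because $\deg p<M$.
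\end{proof}

\section{Reduction of the permanent to the scalar product}\label{S-hard}

The reduction passes through the weighted rectangular Cauchy permanent
\begin{equation}\label{P}
P_{p,q}(x,y,z)=\sum_{\substack{I\subset\{1,\dots,p\}\\ \#I=q}}\per\Bigl(\frac1{x_i-z_k}\Bigr)_{i\in I,\,k\le q}\ \prod_{i\notin I}y_i
=[t_1\cdots t_q]\prod_{i=1}^p\Bigl(y_i+\sum_{k=1}^q\frac{t_k}{x_i-z_k}\Bigr),
\end{equation}
where the square brackets denote a coefficient. For $p=q$ it is a ratio of two determinants, by Borchardt's identity \cite{Bor}. For general $p\ge q$ it is as hard as the permanent (Lemma~\ref{L-per}).

\subsection{Independence of the values of the eigenvalue}

We first show that the arguments of $U_n$ can be varied freely within spin-$1/2$ chains. Let $k_1\ne0$ and $k_2$ be the eigenvalues of $K$. Take $N=2n$ and $\#\bv=\#\bw=n$, and consider the equations
\begin{equation}\label{sys}
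\begin{gathered}
f(v_j,\bth)=r_j,\qquad k_1f(w_j,\bth)f(\bw_j,w_j)=k_2f(w_j,\bw_j),\\
k_1r_jf(\bw,v_j)+k_2f(v_j,\bw)-ar_j-d=y_j,\qquad j=1,\dots,n.
\end{gathered}
\end{equation}
The second group consists of the ordinary Bethe equations. With $\Lambda$ as in \eqref{Lam}, the other two say that $r_j=\lambda_1(v_j)/\lambda_2(v_j)$ and $y_j=\ell(v_j)/\lambda_2(v_j)$.

\begin{Lemma}\label{L-ind}
System \eqref{sys} has a solution with pairwise distinct $\theta_i$, $v_j$, $w_k$ and with $\theta_i-\theta_j\ne\pm c$, at which the Jacobians with respect to $(\bw,r,y)$ and with respect to $(\bth,\bw)$ are both non-zero. It can be chosen so that \eqref{Lam} is an eigenvalue of $\cT$ for all nearby solutions.
\end{Lemma}

\begin{proof}
Let $n=1$. The Bethe equation is
\[
k_1(w-\theta_1+c)(w-\theta_2+c)=k_2(w-\theta_1)(w-\theta_2).
\]
It has degree one if $k_1=k_2$. Otherwise its discriminant is $(k_1-k_2)^2(\theta_1-\theta_2)^2+4k_1k_2c^2$. So for generic $\bth$ it has a simple root $w\notin\bth$, and the first Jacobian is non-zero.

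The third equation does not contain $\bth$. Hence the second Jacobian equals
\[
\pm k_1(k_1r-k_2)\,\frac{\partial g(w,v)}{\partial w}\cdot\frac{\partial\bigl(f(v,\bth),f(w,\bth)\bigr)}{\partial(\theta_1,\theta_2)}.
\]
The gradient of $f(w,\bth)$ in $\bth$ is non-zero because $\theta_1\ne\theta_2$. The two derivatives of $f(v,\bth)$ are linearly independent functions of $v$, since their double poles are at different points. Also $r=f(v,\bth)$ is not constant. So this Jacobian is non-zero for generic $v$.

For general $n$, take $n$ copies of this solution and shift $\theta_1,\theta_2,v,w$ in the $j$th copy by $j/\tau$. In the unshifted coordinates, \eqref{sys} is holomorphic at $\tau=0$, where it splits into $n$ copies of the system just treated. The implicit function theorem gives the required solution for small $\tau\ne0$.

Finally, fix any $b'$ with $k_1b_2'+k_2b_1'\ne0$. Apply the ordinary ABA to the monodromy matrix
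$\left(\begin{smallmatrix}1&b_2'\\0&1\end{smallmatrix}\right)T\left(\begin{smallmatrix}1&b_1'\\0&1\end{smallmatrix}\right)$, whose vacuum is $|0\rangle$, with the twist $\diag(k_1,k_2)$. It shows that $\nu'_{b'}(\bw)|0\rangle$ satisfies the eigenvalue equation, with eigenvalue \eqref{Lam}, for $\tr(K'T)$, where
\begin{equation}\label{Kprime}
K'=\begin{pmatrix}k_1&k_1b_2'+k_2b_1'\\0&k_2\end{pmatrix}.
\end{equation}
This vector is non-zero for small $\tau$, because by \eqref{vaccomp}
\begin{equation}\label{nonzero}
\frac{\langle0|\nu'_{b'}(\bw)|0\rangle}{\lambda_2(\bw)}\longrightarrow\Bigl(b_2'+\frac{k_2}{k_1}b_1'\Bigr)^n\ne0.
\end{equation}
The matrices $K$ and $K'$ are non-scalar and have the same eigenvalues. They are therefore conjugate, and their transfer matrices are similar.
\end{proof}

\subsection{Proof of Theorem~\ref{T-hard}}

Let $n=p+q$ and $N=2n$. By Lemma~\ref{L-ind}, both $(\bth,\bv)$ and $(\bv,r,y)$ are local coordinates on the solutions of \eqref{sys}. In the first coordinates, \eqref{Lam} defines a branch of $S_n$. Suppose it has a formula of polynomial size.

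We pass to the second coordinates by treating $\bth$ and $\bw$ as auxiliary variables and adding \eqref{sys} to the defining equations. The Jacobian of the enlarged system is block triangular and non-zero. The coefficients of $\Lambda$ are computed from \eqref{Lam} by interpolation. By Proposition~\ref{P-sum},
\[
\frac{(\kappa^+)^nS_n}{\lambda_2(\bv)}=U_n(\bv,r,y),
\]
where the right-hand side is \eqref{U} with the values $(\ell,\lambda_1,\lambda_2)=(y_j,r_j,1)$ at $v_j$. Thus $V(\bv)U_n(\bv,r,y)$ has a formula of polynomial size. It is a polynomial of degree at most $n^2$. By Lemma~\ref{L-impl} it has a circuit of polynomial size, which is valid for all values of the arguments.

Now consider $U_n(\bv/\tau^2,r,\tau y)$, a polynomial in $\tau$ of degree at most $n^2$. Expand the product over $i<j$ in \eqref{U} as a sum over graphs on $\{1,\dots,n\}$. Each edge carries a factor $\tau^2$, and by \eqref{pair} an isolated vertex $j$ contributes $\tau y_j$. A graph with $e$ edges has at least $n-2e$ isolated vertices, with equality only if it is a matching. Using the second identity in \eqref{pair}, we find
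\begin{equation}\label{match}
U_n(\bv/\tau^2,r,\tau y)=\tau^n\sum_{\text{matchings}}\ \prod_{\text{edges }ij}\chi\,(r_i-r_j)\,g(v_i,v_j)\prod_{j\text{ unmatched}}y_j+O(\tau^{n+1}).
\end{equation}
Take $\bv=\{x_1,\dots,x_p,z_1,\dots,z_q\}$. At the points $x_i$ put $r=1/(c\chi)$, and at the points $z_k$ put $r=y=0$. Then every $z_k$ must be matched to some $x_i$, with weight $1/(x_i-z_k)$. So the sum in \eqref{match} is $P_{p,q}(x,y,z)$. Interpolation in $\tau$ gives a formula of polynomial size for it, and $\VP=\VNP$ by Lemma~\ref{L-per}.

Suppose instead that $b_1+b_2\ne0$ and that the corresponding branch of $S_N$ has a formula of polynomial size. Write its arguments as $\{\bv,\bv'+\tau\}$, with $\bv'$ fixed so that the formula is valid for small $\tau$ on an open set of $(\bth,\bv)$. Then $S_N$ is a polynomial in $\tau$ of degree at most $Nn$, and the coefficient of $\tau^{Nn}$ is $(b_1+b_2)^nc^{-Nn}S_n(\bv)$. Interpolation at $Nn+1$ small values of $\tau$ reduces this case to the previous one.\qed

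\subsection{Off-shell vectors and the diagonal twist}

\begin{proof}[Proof of Corollary~\ref{C-off}]
The off-shell scalar product is a polynomial of degree at most $2N^2$, so Lemma~\ref{L-impl} turns its formula into a circuit. If $\rho_1+\rho_2\ne0$, taking leading coefficients as above reduces cardinality $N$ to $N/2$.

Since $\kappa^+\kappa^-\ne0$, the numbers $\rho_1,\rho_2$ do not both vanish. Choose $k_1\ne0$ and $k_2$ with $k_1\rho_2+k_2\rho_1\ne0$, and form the twist \eqref{Kprime} with $b'_i=\rho_i/\kappa^-$. For this twist and $b_i=\rho_i/\kappa^+$, the quantity $\chi$ equals
\[
-\frac{(k_1\rho_2+k_2\rho_1)^2}{\mu\kappa^+\kappa^-}\ne0.
\]
Put $\bu=\bw$ from Lemma~\ref{L-ind} into the circuit, and divide by $\mu^N$ and by the determinant \eqref{vaccomp}, which is non-zero by \eqref{nonzero}. The result is a formula of polynomial size for the one branch of $S_{N/2}$ that the proof of Theorem~\ref{T-hard} uses for the twist $K'$.
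\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-diag}]
Let $\#\bv=p\ge\#\bw=q$. Expand $\ccc_b(\bv)$ around $b=0$ by Lemma~\ref{L-shift}. Only the terms with $\#\bv_\so=q$ contribute. For them we use Slavnov's formula \cite{KMT,Sla}
\[
\langle0|t_{21}(\bv_\so)t_{12}(\bw)|0\rangle=\frac{\lambda_2(\bw)}{k_1^q}\det_q\Bigl(\frac{\partial\Lambda(v_j)}{\partial w_k}\Bigr)\Big/\det_q\Bigl(\frac1{v_j-w_k}\Bigr),
\]
where $v_j\in\bv_\so$ and $\Lambda$ is given by \eqref{Lam}. Thus the overlap divided by $\lambda_2(\bv)\lambda_2(\bw)$ is a rational function $Y(\bv,r,\bw)$, where $r_j=f(v_j,\bth)$. After multiplication by $V(\bv)V(\bw)\prod(v_j-w_k)$ it becomes a polynomial of degree $O(p^2)$.

Its arguments can be made independent as in Lemma~\ref{L-ind}. Take $N=p+2q$ and widely separated groups of two kinds: $p$ groups with one $v_j$ and one site, and $q$ groups with one $w_k$ and two sites. Impose $f(v_j,\bth)=r_j$ and the Bethe equations. This system is non-degenerate with respect to $(r,\bw)$, and also with respect to one suitably chosen inhomogeneity from each group. Freezing the remaining inhomogeneities and applying Lemma~\ref{L-impl}, we get a circuit of polynomial size for the numerator of $Y$.

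The function $Y(\bv/\tau,r,\bw/\tau)$ is a polynomial in $\tau$ of degree $O(p^2)$. Borchardt's identity
\[
\det\bigl((v_j-w_k)^{-2}\bigr)=\det\bigl((v_j-w_k)^{-1}\bigr)\per\bigl((v_j-w_k)^{-1}\bigr)
\]
shows that its lowest term is
\[
(c\tau)^q\prod_{j=1}^p\Bigl(\frac{k_2}{k_1}-r_j\Bigr)\,P_{p,q}(\bv,y,\bw),\qquad y_j=\frac{b_1r_j+b_2}{k_2/k_1-r_j}.
\]
The map $r_j\mapsto y_j$ is invertible precisely when $k_1b_2+k_2b_1\ne0$. Interpolation and Lemma~\ref{L-per} complete the proof.
\end{proof}

\section{Conclusion}

The determinant representation in the MABA depends neither on the inhomogeneous Bethe equations nor on the dimension of the quantum space. It comes from the absence of $t_{12}$ in \eqref{That}. When this term is present, it produces the two-particle term $\chi\lambda_1\wedge\lambda_2$ in \eqref{pair}, which is responsible for both lower bounds.

The two bounds have different scopes. Theorem~\ref{T-rank} is unconditional and covers individual eigenvectors of the homogeneous chain, but it concerns only sums of the form \eqref{slater}, and we do not claim that the base $3/2$ is optimal. Theorem~\ref{T-hard} concerns arbitrary formulas, but it relies on Valiant's conjecture and on free inhomogeneities. We do not know whether it holds for the homogeneous chain. We have not considered non-diagonal twists with $\kappa^+=0$, for which \eqref{MABA} is not defined.

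\appendix

\section{Elimination of auxiliary variables}

The next lemma combines Newton's iteration with Strassen's removal of divisions \cite{Str}. The technique is standard; see, for example, \cite{BJ}.

\begin{Lemma}\label{L-impl}
A polynomial of degree $D$ that has a formula of size $s$ has a circuit of size polynomial in $s$ and $D$.
\end{Lemma}

\begin{proof}
Fix a point $x_0$ at which the formula is valid. Let $z_0=z(x_0)$, and let $A$ be the constant matrix $\partial G/\partial z$ at $(x_0,z_0)$. Put $z^{(0)}=z_0$ and $z^{(k+1)}=z^{(k)}-A^{-1}G(x,z^{(k)})$. Since
\[
G(x,z^{(k)})=\bigl(A+O(|x-x_0|)\bigr)\bigl(z^{(k)}-z(x)\bigr),
\]
we have $z^{(k)}-z(x)=O(|x-x_0|^{k+1})$. Our polynomial is therefore the Taylor polynomial of degree $D$ of $\Phi(x,z^{(D)})$ at $x_0$.

The function $\Phi(x,z^{(D)})$ is computed by $O((D+1)s^2)$ operations, and no divisor vanishes at $x_0$. Replace each intermediate result by its homogeneous components in $x-x_0$ of degrees $0,\dots,D$. Each operation, including division, then costs $O((D+1)^2)$ additions and multiplications.
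\end{proof}

\section{Weighted Cauchy permanents}

\begin{Lemma}\label{L-per}
If the functions $P_{p,q}$ have formulas of size polynomial in $p+q$, then $\VP=\VNP$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L-impl}, the polynomial $P_{p,q}\prod_{i,k}(x_i-z_k)$ has a circuit of polynomial size. In particular, we may let some of the $x_i$ coincide, and likewise some of the $z_k$. We use this circuit to compute the permanent of an $n\times n$ matrix $X$ through Ryser's formula
\begin{equation}\label{ryser}
\per X=\sum_{s\in\{0,1\}^n}(-1)^{n-\sum s_j}\prod_{i=1}^n\sum_{j=1}^nX_{ij}s_j.
\end{equation}
Each variable $s_j$ will be represented by a cluster of poles, and a penalty factor will force all poles of a cluster to be switched on or off together.

\emph{Step 1: the clusters.} Let $e$ be the odd number in $\{n+1,n+2\}$, and let $\zeta$ be a primitive $e$th root of unity. Let $\pi_j$ be the polynomial of degree at most $n$ with $\pi_j(-j)=1$ and $\pi_j(i)=(i+j)^eX_{ij}$ for $i=1,\dots,n$. For $j\le n$ and $k\le e$ put
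\[
z_{jk}=-j+\varepsilon\zeta^k,\qquad \alpha_{jk}=\frac{\zeta^k\pi_j(z_{jk})}{e\,\varepsilon^{e-1}}.
\]
Since $\deg\pi_j<e$, partial fractions give
\begin{equation}\label{pf}
\sum_{k=1}^e\frac{\alpha_{jk}}{x-z_{jk}}=\frac{\pi_j(x)}{(x+j)^e-\varepsilon^e}.
\end{equation}
Introduce variables $t_{jk}$ and set
\[
\phi(x)=\sum_{j,k}\frac{t_{jk}}{x-z_{jk}},\qquad
H(t)=\prod_{i=1}^n\phi(i)\ \prod_{j=1}^n\prod_{l=1}^{e-1}\Bigl(1+\frac{e\,\varepsilon^e\phi(-j)}{l}\Bigr)^{ne}.
\]
Let $\Sigma(\varepsilon)$ be the sum of the values of $H$ at $t_{jk}=s_{jk}\alpha_{jk}$ over all $s_{jk}\in\{0,1\}$, taken with the signs $\prod_{j,k}(-1)^{1-s_{jk}}$.

\emph{Step 2: $\Sigma(\varepsilon)\to\per X$ as $\varepsilon\to0$.} At each of these points,
\[
e\,\varepsilon^e\phi(-j)=-\sum_ks_{jk}+O(\varepsilon),\qquad \phi(i)=O(\varepsilon^{1-e}).
\]
If $0<\sum_ks_{jk}<e$ for some $j$, then one of the brackets in $H$ is $O(\varepsilon)$ and the others are bounded. In this case $H=O(\varepsilon^{ne-n(e-1)})\to0$.

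Otherwise $s_{jk}=s_j$ does not depend on $k$. Then $\phi(i)\to\sum_jX_{ij}s_j$ by \eqref{pf}. The product of the brackets tends to $1$, because $\prod_{l=1}^{e-1}(1-e/l)=(-1)^{e-1}=1$. The sign equals $(-1)^{n-\sum s_j}$ since $e$ is odd. So the limit is \eqref{ryser}.

\emph{Step 3: $\Sigma(\varepsilon)$ is a limit of Cauchy permanents.} The degree of $H$ is $L=n+n^2e(e-1)$. Let $\xi$ be a primitive $L$th root of unity. We have $\alpha\prod_{l=1}^{L-1}(t-\xi^l\alpha)=\sum_{l=1}^L\alpha^lt^{L-l}$. Hence any polynomial $G$ of degree at most $L$ satisfies
\[
G(\alpha)-G(0)=[t^L]\ G(t)\,\alpha\prod_{l=1}^{L-1}(t-\xi^l\alpha).
\]
Applying this in each variable, we obtain
\[
\Sigma(\varepsilon)=\Bigl[\prod_{j,k}t_{jk}^L\Bigr]\ H(t)\prod_{j,k}\Bigl(\alpha_{jk}\prod_{l=1}^{L-1}(t_{jk}-\xi^l\alpha_{jk})\Bigr).
\]
In the last product replace $t_{jk}$ by $\delta\,\phi(z_{jk}+\delta)=t_{jk}+O(\delta)$, and call the result $\Sigma(\varepsilon,\delta)$. For fixed small $\varepsilon\ne0$ it tends to $\Sigma(\varepsilon)$ as $\delta\to0$.

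Every factor containing $t$ is now a multiple of an expression $y_i+\phi(x_i)$, and there are $p=L+ne(L-1)$ such factors. Let $z$ be the list of length $q=neL$ in which each $z_{jk}$ occurs $L$ times. Writing each $t_{jk}$ as a sum of $L$ new variables, we see from \eqref{P} that
\[
\Bigl[\prod_{j,k}t_{jk}^L\Bigr]\prod_{i=1}^p\bigl(y_i+\phi(x_i)\bigr)=(L!)^{-ne}P_{p,q}(x,y,z).
\]
Thus $\Sigma(\varepsilon,\delta)$ is an explicit multiple of $P_{p,q}(x,y,z)$.

\emph{Step 4: removal of the limits.} The multiplier and the $y_i$ are polynomials in $X$, $\varepsilon^{\pm1}$, $\delta^{\pm1}$, whose degrees and circuit sizes are polynomial in $n$. The differences $x_i-z_k$ are non-zero affine functions of $\varepsilon,\delta$ and do not depend on $X$. Put $\Pi=(\varepsilon\delta)^B\prod_{i,k}(x_i-z_k)$. For a suitable polynomially bounded $B$, the product $\Pi\,\Sigma(\varepsilon,\delta)$ is a polynomial in $X,\varepsilon,\delta$ of polynomially bounded degree. At any fixed non-zero $\varepsilon,\delta$ it has a circuit of polynomial size in $X$. By interpolation, so does each of its coefficients in $\varepsilon,\delta$.

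Among the monomials of $\Pi$ with the least power of $\delta$, take the one with the least power of $\varepsilon$. By Steps 2 and 3, $\lim_{\varepsilon\to0}\lim_{\delta\to0}\Sigma(\varepsilon,\delta)=\per X$. Therefore the coefficient of this monomial in $\Pi\,\Sigma(\varepsilon,\delta)$ is a non-zero constant times $\per X$. So the permanent has circuits of polynomial size, and $\VP=\VNP$.
\end{proof}

\end{document}
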